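\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\Fbar}{{\overline{\F}}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\JJ}{\mathscr{J}}
\newcommand{\good}{{\operatorname{good}}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sel}{Sel}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Hyperelliptic curves with only one rational point]{A short proof that most odd degree hyperelliptic curves have only one rational point}
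\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G30; Secondary 14G05, 14K15}
\keywords{hyperelliptic curve, rational point, Chabauty's method, $2$-descent}

\begin{abstract}
Poonen and Stoll showed that among the curves $y^2=f(x)$ with $f \in \Z[x]$ monic and separable of degree $2g+1$, those with no affine rational point have positive lower density when $g \ge 3$, and lower density at least $1-(12g+20)2^{-g}$. We give a short proof of both statements, with $4g+6$ in place of $12g+20$. The global input is still the Bhargava--Gross theorem on $2$-Selmer elements, but the local analysis becomes elementary. A count modulo $4$ shows that a $2$-adically integral point is rarely divisible by $2$ in the Jacobian. Hence $2$-descent disposes of these points, and Chabauty's method is needed on a single residue disk. No regular models or monodromy groups are used.
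\end{abstract}

\maketitle

\section{Introduction}

A curve of genus at least $2$ over $\Q$ has finitely many rational points \cite{Fal83}, and a typical member of a family of such curves is expected to have only the obvious ones. Poonen and Stoll \cite{PS14} proved a result of this kind for the family $\calF_g$ of curves $C \colon y^2=f(x)$, where $f \in \Z[x]$ is monic and separable of degree $2g+1$. Here the obvious point is the point $\infty$ at infinity. Our aim is to give a simpler proof of their theorem.

We prove the following.
\begin{itemize}
\item For $g \ge 3$, the curves with $C(\Q)=\{\infty\}$ have positive lower density in $\calF_g$ (Theorem~\ref{T:positive}).
\item For $g \ge 2$, this lower density is at least $1-(4g+6)2^{-g}$ (Theorem~\ref{T:main}).
\item Both statements hold for a computable set of such curves (Corollary~\ref{C:effective}).
\end{itemize}
These contain Theorems 10.3 and~10.6 and Corollary~10.13 of \cite{PS14}, where the bound is $1-(12g+20)2^{-g}$. (An improvement to $1-(6g+11)2^{-g}$ is indicated without full details in \cite[Remark~10.7]{PS14}.) As in that paper, we obtain the stronger conclusion $C(\Q_2) \cap \overline{J(\Q)} = \{\infty\}$, where $J$ is the Jacobian and the bar denotes closure in $J(\Q_2)$.

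The one deep input, both here and in \cite{PS14}, is a theorem of Bhargava and Gross \cite{BG13}: the Selmer group $\Sel_2 J$ has on average at most two nonzero elements, and their images are equidistributed in $G = J(\Q_2)/2J(\Q_2)$. Since $\#G \ge 2^g$, these images usually avoid any subset of $G$ of size $O(g)$ that is determined by the curve over $\Q_2$.

To see how this bears on $C(\Q)$, we recall the method of Poonen and Stoll, which builds on an idea of McCallum \cite{McC94}. Divide a rational point $P$ by $2$ in $J(\Q)$ as often as possible. Unless $P$ is torsion of odd order, this ends with a nonzero Selmer element, whose image in $G$ is constrained by the direction modulo $2$ of the $2$-adic logarithm of $P$. Poonen and Stoll bound the number of these directions on all of $C(\Q_2)$. They cover the curve by the residue disks of its minimal regular model, and control the average number of disks by a random process of blow-ups. They bound the contribution of each disk by resolving a rational map on an arithmetic surface. To exclude torsion points of odd order, they determine the torsion points on a generic hyperelliptic curve by a monodromy argument.

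Our observation is that on most of the curve no division by $2$ takes place. Call $P \in C(\Q_2)$ \defi{integral} if $x(P) \in \Z_2$. The proof rests on three local facts.
\begin{enumerate}
\item Outside a set of $f$ of measure at most $2^{1-2g}$, no integral point lies in $2J(\Q_2)$ (Lemma~\ref{L:rare}). The reason is that such a point gives a factorization $f(a-t^2)=h(t)h(-t)$, and few $f$ have one even modulo $4$.
\item The integral points occupy on average at most $8/3$ classes in $G$ (Proposition~\ref{P:integral}). This is read off from the descent map $(a,b) \mapsto a-\theta$.
\item The other points of $C(\Q_2)$ form one disk around $\infty$, however bad the reduction is. On this disk the logarithm vanishes only at $\infty$ and takes at most $2g-1$ directions (Proposition~\ref{P:disk}).
\end{enumerate}
Thus we never need a regular model, and the question of torsion points does not arise.

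\begin{remark}
The criterion in Section~\ref{S:criterion} and its use in Section~\ref{S:families} are adapted from \cite[Sections 6 and~8]{PS14}. In Proposition~\ref{P:disk}, the use of Weierstrass preparation and of an unramified extension, and the shape of the bound, come from \cite[Section~3]{PS14}; we replace the blow-ups used there by a multiplicativity argument. For individual curves, Stoll \cite{Sto17} has recast the method in terms of the descent map. In \cite[Section~2]{Sto19b} he combines the descent map with logarithms on a special family of curves, and the device in Lemma~\ref{L:lattice} also appears there. The expansion at $\infty$ in Section~\ref{S:disk} is standard; Bhargava and Gross use it at the prime $3$ in \cite[Section~2]{BG13}. What appears to be new is fact~(1) and its combination with~(2).
\end{remark}

\begin{remark}
Stoll \cite[Corollary~10.3]{Sto19a} has another proof that the density tends to $1$, using regular models and integration on annuli. Its bound is weaker, $1-O(g^2 2^{-g})$, but holds in every congruence family. The method of \cite{PS14} has been extended to monic curves of even degree by Shankar and Wang \cite{SW18}, to genus $2$ by Romano and Thorne \cite{RT18}, and to quadratic points by Laga and Swaminathan \cite{LS24}. Our argument is special to the prime $2$, so it does not recover the conditional results of \cite{PS14} for odd primes.
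\end{remark}

\section{Notation}
\label{S:notation}

Fix $g \ge 2$. Let $v$ be the valuation on $\Qbar_2$ with $v(2)=1$. By Hensel's lemma, if $v(c)>2$ then $1+c$ is a square in $\Q_2(c)$.

Let $\calF_g(\Z_2)$ be the set of separable polynomials
\[
	f = x^{2g+1} + a_1 x^{2g} + \cdots + a_{2g+1} \in \Z_2[x].
\]
It is an open subset of $\Z_2^{2g+1}$ of Haar measure $1$; probabilities and integrals refer to this measure. Put $\calF_g = \calF_g(\Z_2) \cap \Z[x]$, and let $\calF_{g,X}$ be the set of $f \in \calF_g$ with $\max_i |a_i|^{1/i} < X$. The \defi{lower density} of $S \subseteq \calF_g$ is
\[
	\liminf_{X \to \infty} \#(S \cap \calF_{g,X})/\#\calF_{g,X}.
\]
A function on $S$ has \defi{average at most} $c$ if the $\limsup$ of its means over $S \cap \calF_{g,X}$ is at most $c$. A \defi{congruence class} is a coset $U$ of some $(2^e\Z_2)^{2g+1}$ that is contained in $\calF_g(\Z_2)$. The proportion of $\calF_{g,X}$ lying in $U$ tends to the measure of $U$.

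Given $f$, let $C$ be the smooth projective curve with affine equation $y^2=f(x)$. Embed it in its Jacobian $J$ by sending $\infty$ to $0$. Put $G = J(\Q_2)/2J(\Q_2)$, and write $[Q] \in G$ for the class of $Q \in J(\Q_2)$. We add a subscript $f$ to such symbols when $f$ varies. For $f \in \calF_g$, the natural map $J(\Q)/2J(\Q) \to G$ factors through the finite group $\Sel_2 J$ as
\[
	J(\Q)/2J(\Q) \hookrightarrow \Sel_2 J \stackrel{\res}{\longrightarrow} G.
\]

\section{Image of the integral points under the descent map}
\label{S:integral}

Let $f \in \calF_g(\Z_2)$. The algebra $L = \Q_2[x]/(f)$ is a product of fields; let $\theta \in L$ be the image of $x$. We use the standard description of $2$-descent (see \cite{Sch95} or \cite[Section~4]{Sto01}). There is an injective homomorphism
\[
	\delta \colon G \longrightarrow L^\times/L^{\times 2}
\]
whose values have square norm. If $P_1+\cdots+P_m$ is a Galois-stable sum of affine points of $C$, then $\delta([P_1+\cdots+P_m])$ is represented by $\prod_i (x(P_i)-\theta)$ in each factor of $L$ in which this product is nonzero.

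Define
\[
	A = \{\, [P] : P \in C(\Q_2),\ x(P) \in \Z_2 \,\} \subseteq G.
\]

\subsection{Divisibility by 2}

Let $E$ be the set of $f \in \calF_g(\Z_2)$ for which there are $a \in \Z_2$ and a monic $h \in \Z_2[t]$ of degree $2g+1$ with
\begin{equation}
\label{E:factorization}
	f(a-t^2) \equiv h(t)\,h(-t) \pmod 4.
\end{equation}
Membership in $E$ depends only on $f$ modulo $4$.

\begin{lemma}
\label{L:rare}
The set $E$ has measure at most $2^{1-2g}$. If $f \notin E$, then $0 \notin A$.
\end{lemma}

\begin{proof}
If $h_0$ and $h_1$ are the even and odd parts of $h$, then $h(t)h(-t)=h_0^2-h_1^2$. Modulo $4$, this depends only on $h$ modulo $2$. So in \eqref{E:factorization}, the class of $f$ modulo $4$ is determined by $a$ modulo $4$ and $h$ modulo $2$. Hence $E$ meets at most $4 \cdot 2^{2g+1}$ of the $4^{2g+1}$ classes modulo $4$.

Now suppose that $P=(a,b)$ is an integral point with $[P]=0$. Then $a-\theta$ is a square, possibly zero, in each factor of $L$. Write $a-\theta=\beta^2$. Since $\beta$ is integral over $\Z_2$, its characteristic polynomial $h(t)=\prod_i (t-\beta_i)$ lies in $\Z_2[t]$, and
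\[
	h(t)h(-t) = \prod_i (\beta_i^2-t^2) = f(a-t^2).
\]
Thus $f \in E$.
\end{proof}

\begin{remark}
The last identity is the classical root-squaring identity of Graeffe. The square roots $\beta_i$ also underlie Zarhin's formulas for the halves of $P$ \cite{Zar18}.
\end{remark}

\subsection{Average number of classes}

The \defi{depth} of an integral point $(a,b)$ is
\[
	k = \min\{v(b),\, v(f'(a))\}.
\]
It is finite because $f$ is separable. (It plays the role of the recursion depth in \cite[Section~9]{PS14}.)

\begin{lemma}
\label{L:depth}
Let $P=(a,b)$ and $P'=(a',b')$ be integral points. If $P$ has depth $k$ and $a' \equiv a \pmod{2^{k+3}}$, then $[P']=[P]$.
\end{lemma}

\begin{proof}
The roots of $f$ are integral. If two of them satisfied $v(a-\alpha)>k$, then we would have $v(f(a))>2k$ and, by the product rule, $v(f'(a))>k$. This contradicts the definition of $k$. So there is at most one such root, and by Galois invariance it lies in $\Q_2$.

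For every other root $\alpha$, we have $(a'-\alpha)/(a-\alpha)=1+c$ with $v(c) \ge 3$, and this is a square in $\Q_2(\alpha)$. Thus $\delta([P'-P])$ is trivial in all factors of $L$, except perhaps in one factor $\Q_2$. Its norm is a square, so it is trivial in that factor too.
\end{proof}

\begin{proposition}
\label{P:integral}
We have $\int_{\calF_g(\Z_2)} \#A_f \, df \le 8/3$.
\end{proposition}

(The integrand is locally constant, by Lemma~\ref{L:constant} below.)

\begin{proof}
By Lemma~\ref{L:depth}, $\#A$ is at most the number of pairs of integers $(k,n)$, with $k \ge 0$ and $0 \le n < 2^{k+3}$, such that some integral point $(a,b)$ of depth $k$ has $a \equiv n \pmod{2^{k+3}}$. For such a pair, Taylor expansion at $a$ gives
\[
	f(n) \equiv b^2 \pmod{2^{2k+3}}, \qquad f'(n) \equiv f'(a) \pmod{2^{k+1}}.
\]
The squares modulo $8$ are $0$, $1$ and $4$, and at least one of $b/2^k$ and $f'(a)/2^k$ is odd. Hence $\bigl(f(n) \bmod 2^{2k+3},\ f'(n) \bmod 2^{k+1}\bigr)$ is one of
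\[
	(4^k,0), \quad (4^k,2^k), \quad (0,2^k), \quad (4^{k+1},2^k).
\]
For fixed $n$, the pair $(f(n),f'(n))$ is uniformly distributed in $\Z_2^2$, as one sees by varying the last two coefficients of $f$. So a given $(k,n)$ is counted with probability at most $4 \cdot 2^{-3k-4}$, and the integral is at most
\[
	\sum_{k \ge 0} 2^{k+3} \cdot 4 \cdot 2^{-3k-4} = \sum_{k \ge 0} 2 \cdot 4^{-k} = \frac83. \qedhere
\]
\end{proof}

\section{Image of the disk at infinity under the logarithm map}
\label{S:disk}

\subsection{The logarithm near infinity}

In the coordinates $u=1/x$ and $z=y/x^{g+1}$, the curve is
\begin{equation}
\label{E:infinity}
	z^2 = u + a_1u^2 + \cdots + a_{2g+1}u^{2g+2}.
\end{equation}
Inverting the right side as a power series gives $u=\psi(z^2)$, where $\psi(s)=s+\cdots$ has coefficients in $\Z[a_1,\ldots,a_{2g+1}]$. So each $z \in \Qbar_2$ with $v(z)>0$ determines a point $P_z \in C(\Q_2(z))$, and $P_0=\infty$. The points of $C(\Q_2)$ that are not integral are exactly the $P_z$ with $z \in 2\Z_2$.

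The regular $1$-forms on $C$ have the basis
\begin{equation}
\label{E:forms}
	\omega_j = -\frac{x^{g-1-j}\,dx}{2y} = \frac{u^j\,du}{2z} = \psi(z^2)^j\,\psi'(z^2)\,dz, \qquad 0 \le j < g.
\end{equation}
Let $\log \colon J(\Qbar_2) \to \Qbar_2^{\,g}$ be the abelian logarithm with respect to this basis. We recall its standard properties (see \cite{MP12}). It is a homomorphism. Its restriction to $J(\Q_2)$ has the finite torsion subgroup as kernel, and has as image a $\Z_2$-lattice $\Lambda \subset \Q_2^g$ of rank $g$. Finally, $\log P_z$ is obtained by integrating \eqref{E:forms} term by term from $0$ to $z$. This holds for all $z$ with $v(z)>0$, since the $P_z$ form the residue disk of a smooth point of the reduction of \eqref{E:infinity}.

\begin{lemma}
\label{L:expansion}
We have $\log P_z = z\,\Phi(z^2)$, where $\Phi(s)=\sum_{k \ge 0} w_k s^k$ has coefficients $w_k \in \Z_2^g$ that depend polynomially on $f$, and $w_0,\ldots,w_{g-1}$ is a basis of $\Z_2^g$. In particular, $\Phi(s) \notin 2\Z_2^g$ for $s \in 2\Z_2$.
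\end{lemma}

\begin{proof}
The series $\omega_j/dz$ lies in $\Z_2[\![z^2]\!]$ and begins with $z^{2j}$. Integrating it introduces only odd denominators. The matrix with columns $w_0,\ldots,w_{g-1}$ is triangular, with diagonal entries $1, 1/3, \ldots, 1/(2g-1)$. For $s \in 2\Z_2$ we have $\Phi(s) \equiv w_0 \pmod{2\Z_2^g}$.
\end{proof}

\subsection{Counting directions}

For nonzero $w \in \Q_2^g$, there is a unique $n \in \Z$ with $2^n w \in \Lambda \setminus 2\Lambda$. The \defi{direction} $\rho(w) \in \Lambda/2\Lambda$ is the class of $2^n w$. The function $\rho$ is locally constant and invariant under scaling by $\Q_2^\times$. Define
\[
	I = \{\, \rho(\Phi(z^2)) : z \in 2\Z_2 \,\} = \{\, \rho(\log P_z) : 0 \ne z \in 2\Z_2 \,\}.
\]
The following bound requires no knowledge of $\Lambda$.

\begin{proposition}
\label{P:disk}
We have $\#I \le 2g-1$.
\end{proposition}

\begin{proof}
We first make $\rho$ multiplicative. Let $K$ be the unramified extension of $\Q_2$ of degree $g$. Choose a linear identification of $\Q_2^g$ with $K$ under which $\Lambda$ becomes the valuation ring $\calO_K$. Then $\rho(w)$ is the residue class of $2^{-v(w)}w$. After a choice of compatible roots of $2$, the same formula extends $\rho$ to a homomorphism $\Qbar_2^\times \to \Fbar_2^\times$. It is trivial on $\Q_2^\times$, and $\rho(w+w')=\rho(w)$ whenever $v(w')>v(w)$.

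Now $\Phi$ is a single power series over $K$. Each $w_k$ is a $\Z_2$-linear combination of $w_0,\ldots,w_{g-1}$, so the minimum of $v(w_k)$ is first attained at an index $d \le g-1$. The Weierstrass preparation theorem \cite[Theorem~7.3]{Was97} gives
\[
	\Phi(s) = c\,(s-\alpha_1)\cdots(s-\alpha_d)\,\varepsilon(s)
\]
with $c \in K^\times$, $\alpha_i \in \Qbar_2$ and $\varepsilon \in 1+s\calO_K[\![s]\!]$. For $s \in 2\Z_2$ no factor vanishes, and
\[
	\rho(\Phi(s)) = \rho(c) \prod_{i=1}^d \rho(s-\alpha_i).
\]

Consider one root $\alpha=\alpha_i$. If $\alpha \in \Q_2$, then $\rho(s-\alpha)=1$. Otherwise choose $a \in \Q_2$ with $r = v(a-\alpha)$ maximal. If $v(s-a)<r$, then $\rho(s-\alpha)=\rho(s-a)=1$. The remaining $s$ lie in one of the sets
\[
	\{s \in \Q_2 : v(s-a)>r\}, \qquad \{s \in \Q_2 : v(s-a)=r\}.
\]
The first is a disk, and the second is empty or is the disk $a+2^r+2^{r+1}\Z_2$. Two points $s,s'$ of the same disk satisfy $v(s-s')>r \ge v(s-\alpha)$, so $\rho(s-\alpha)=\rho(s'-\alpha)$.

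We have found at most $2d$ disks such that $\rho(\Phi(s))$ depends only on which of them contain $s$. Any two disks are nested or disjoint, so this is determined by the smallest one containing $s$, if there is one. Hence $\rho(\Phi(s))$ takes at most $2d+1 \le 2g-1$ values.
\end{proof}

The next lemma is not needed for Theorem~\ref{T:main}.

\begin{lemma}
\label{L:lattice}
We have $2\Z_2^g \subseteq \Lambda$.
\end{lemma}

\begin{proof}
Let $0 \le j<g$ and $m=2j+1$. The sum of the $m$ points $P_z$ with $z^m=2$ lies in $J(\Q_2)$. Its logarithm is
\[
	\sum_{k \ge 0} w_k \sum_{z^m=2} z^{2k+1}
	= \sum_{\ell \ge 1 \text{ odd}} m\,2^\ell\, w_{(m\ell-1)/2}
	\equiv 2m\,w_j \pmod{8\Z_2^g}.
\]
By Lemma~\ref{L:expansion}, these $g$ elements of $\Lambda$ form a basis of $2\Z_2^g$.
\end{proof}

\section{A criterion for having only one rational point}
\label{S:criterion}

The logarithm induces a surjection $\lambda \colon G \to \Lambda/2\Lambda$. Put $B = \lambda^{-1}(I \cup \{0\})$. Since $\Lambda/2\Lambda$ has order $2^g$,
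\begin{equation}
\label{E:size}
	\frac{\#(A \cup B)}{\#G} \le (\#A + \#I + 1)\,2^{-g}.
\end{equation}

\begin{definition}
Let $\calF_g^{\good}$ be the set of $f \in \calF_g$ such that $0 \notin A$ and no nonzero element of $\Sel_2 J$ is mapped by $\res$ into $A \cup B$.
\end{definition}

\begin{proposition}
\label{P:criterion}
If $f \in \calF_g^{\good}$, then $C(\Q) = C(\Q_2) \cap \overline{J(\Q)} = \{\infty\}$.
\end{proposition}

\begin{proof}
Let $\Gamma = \overline{J(\Q)}$. The group $J(\Q)+2\Gamma$ is a finite union of cosets of the compact group $2\Gamma$. So it is closed, and equals $\Gamma$. Hence any $Q \in \Gamma \setminus 2\Gamma$ is congruent modulo $2\Gamma$ to a point of $J(\Q) \setminus 2J(\Q)$. That point gives a nonzero Selmer element with image $[Q]$. Therefore
\begin{equation}
\label{E:avoid}
	[Q] \notin A \cup B \qquad \text{for all } Q \in \Gamma \setminus 2\Gamma.
\end{equation}

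Suppose that $P \in C(\Q_2) \cap \Gamma$ and $P \ne \infty$. If $P$ is integral, then $[P] \in A$. So $[P] \ne 0$ and $P \notin 2\Gamma$, contradicting \eqref{E:avoid}.

Otherwise $P=P_z$ with $0 \ne z \in 2\Z_2$, and $\log P \ne 0$ by Lemma~\ref{L:expansion}. Since $\log \Gamma \subseteq \Lambda$, we may write $P=2^nQ$ with $n \ge 0$ and $Q \in \Gamma \setminus 2\Gamma$. Then $\lambda([Q])$ is either $0$ or $\rho(\log Q)=\rho(\log P) \in I$. So $[Q] \in B$, again contradicting \eqref{E:avoid}.
\end{proof}

\section{Families of curves}
\label{S:families}

\subsection{Local constancy}

Let $\JJ$ be the set of pairs $(f,Q)$ with $f \in \calF_g(\Z_2)$ and $Q \in J_f(\Q_2)$. The $J_f$ are fibers of an abelian scheme \cite[Section~9.4, Proposition~4]{BLR90}, so $\JJ \to \calF_g(\Z_2)$ is a proper submersion of $2$-adic manifolds. Multiplication by $2$ is finite \'etale, so its image $2\JJ$ is open and closed in $\JJ$.

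Fix $f_0 \in \calF_g(\Z_2)$. For each $\xi \in G_{f_0}$, choose a continuous section $Q_\xi$ of $\JJ$ near $f_0$ with $[Q_\xi(f_0)]=\xi$. The open and closed sets $Q_\xi+2\JJ$ partition the fiber above $f_0$. The points lying in none of them, or in more than one, form a closed set. By properness, the sets $Q_\xi+2\JJ$ therefore partition every fiber above some congruence class $U$ containing $f_0$. For $f \in U$, we identify $G_f$ with $G_{f_0}$ by $[Q_\xi(f)] \leftrightarrow \xi$. Then $(f,Q) \mapsto [Q]$ is continuous, and this property characterizes the identification for $f$ near $f_0$.

\begin{lemma}
\label{L:constant}
If $U$ is small enough, then $A_f$ and $B_f$ are independent of $f \in U$.
\end{lemma}

\begin{proof}
Suppose that $Y \to U$ is a continuous open map from a compact space, and that $\phi$ is a locally constant function on $Y$. Then the set of values of $\phi$ on the fiber above $f$ is locally constant in $f$, since each level set of $\phi$ has open and closed image in $U$. For $A_f$, apply this to the function $[P]$ on
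\[
	Y=\{(f,P) : f \in U,\ P \text{ an integral point of } C_f\}.
\]
The projection is open because the curves form a smooth family.

For $B_f$, note first that $\log$ is continuous on $\JJ$. Indeed, it is analytic near the zero section, every point $Q$ has a positive multiple $NQ$ there, and $\log Q = N^{-1}\log(NQ)$. By Nakayama's lemma, $\Lambda_f$ is spanned by the vectors $\log Q_\xi(f)$. After shrinking $U$, these are congruent to the $\log Q_\xi(f_0)$ modulo $2\Lambda_{f_0}$. Thus $\Lambda$, $\rho$ and $\lambda$ are independent of $f \in U$. Now apply the first paragraph to the function $\rho(\Phi_f(z^2))$ on $Y=U \times 2\Z_2$, which is locally constant by Lemma~\ref{L:expansion}. This shows that $I_f$, and hence $B_f$, is constant near $f_0$.
\end{proof}

\subsection{The theorem of Bhargava and Gross}

We need only the upper bound contained in \cite[Theorems 11.1 and~12.4]{BG13}.

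\begin{theorem}[Bhargava--Gross]
\label{T:BG}
Let $f_0 \in \calF_g(\Z_2)$, and let $U$ be a sufficiently small congruence class containing $f_0$. For each $\xi \in G_{f_0}$, the number of nonzero $\eta \in \Sel_2 J_f$ with $\res(\eta)=\xi$ has average at most $2/\#G_{f_0}$ on $\calF_g \cap U$.
\end{theorem}

Bhargava and Gross normalize their equations to have $a_1=0$. We have quoted their theorem for $\calF_g$, the form in which it serves as the input to \cite{PS14}; the change of normalization is explained in \cite[Remark~8.11]{PS14}. Our proofs work in either normalization (see Remark~\ref{R:normalization}).

\subsection{A lower bound for the density}

\begin{proposition}
\label{P:density}
Let $W \subseteq \calF_g(\Z_2)$ be an open set such that $0 \notin A_f$ for all $f \in W$. Then the lower density of $\calF_g^{\good}$ is at least
\[
	\int_W \Bigl(1 - (\#A_f + \#I_f + 1)\,2^{1-g}\Bigr)\,df.
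\]
\end{proposition}

\begin{proof}
Cover $W$ by congruence classes $U \subseteq W$ to which Lemma~\ref{L:constant} and Theorem~\ref{T:BG} apply. Keeping only the maximal ones, we may assume that they are disjoint. On each $U$ the integrand is constant. By Theorem~\ref{T:BG} and \eqref{E:size}, the number of nonzero Selmer elements mapped into $A \cup B$ has average at most $(\#A+\#I+1)2^{1-g}$ on $\calF_g \cap U$. Every $f \in \calF_g \cap U$ outside $\calF_g^{\good}$ has at least one such element. So the lower density of $\calF_g^{\good} \cap U$ is at least the integral over $U$. Lower density is superadditive on disjoint sets, so we may sum over finitely many $U$ and pass to the limit.
\end{proof}

\section{The main results}

\subsection{Positive density for \texorpdfstring{$g \ge 3$}{g at least 3}}

Let $W_0$ be the set of monic $f \in \Z_2[x]$ of degree $2g+1$ with
\[
	f \equiv x^{2g-1}(x^2+x+1) \pmod 2, \qquad f(0) \equiv 2 \pmod 4, \qquad f(1) \equiv 3 \pmod 4.
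\]
It is open, and has measure $2^{-2g-3}$.

\begin{lemma}
\label{L:example}
Every $f \in W_0$ is separable and has $A=\emptyset$ and $\#I=1$.
\end{lemma}

\begin{proof}
Since $f' \equiv x^{2g}+x^{2g-2} \pmod 2$, the values of $f'$ on $\Z_2$ are even. So every value of $f$ on $\Z_2$ is congruent to $f(0)$ or $f(1)$ modulo $4$, and is not a square. Thus there are no integral points.

By Hensel's lemma, $f=h_1h_2$ with $h_1$ and $h_2$ monic, $h_1 \equiv x^2+x+1 \pmod 2$, and $h_2$ Eisenstein of degree $2g-1$. Hence $f$ is separable with exactly two irreducible factors. So $J(\Q_2)$ has exactly one point $T$ of order $2$, namely the sum of the two points $(\alpha,0)$ with $h_1(\alpha)=0$.

Let $\pi$ be a root of $h_2$. We evaluate $\delta$ in the factor $\Q_2(\pi)$ of $L$, which is totally ramified of odd degree at least $3$. For $T$ we get $h_1(\pi) \equiv 1+\pi \pmod{\pi^2}$. For the point $P_2$ with $z=2$, equation \eqref{E:infinity} gives $v(u)=2$ and
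\[
	4x = 4/u = 1+a_1u+\cdots \equiv 5 \pmod 8,
\]
since $a_1$ is odd. So $4(x-\pi)=5(1+c)$ with $v(c)>2$, and $x-\pi$ is $5$ times a square. Now $5$ is not a square in an extension of $\Q_2$ of odd degree. Neither $h_1(\pi)$ nor $5h_1(\pi)$ is a square, because the square of a unit is $1$ modulo $\pi^2$. Thus $[T]$ and $[P_2]$ are independent in $G$.

In particular $J(\Q_2)$ has no point of order $4$, so its torsion subgroup has image $\{0,[T]\}$ in $G$. This image is the kernel of $\lambda$. Hence $2\Phi(4)=\log P_2$ lies in $\Lambda \setminus 2\Lambda$. For every $z \in 2\Z_2$, Lemmas \ref{L:expansion} and~\ref{L:lattice} give
\[
	2\Phi(z^2)-2\Phi(4) \in 8\Z_2^g \subseteq 2\Lambda,
\]
so $\rho(\Phi(z^2))=\rho(\Phi(4))$.
\end{proof}

\begin{theorem}
\label{T:positive}
Let $g \ge 3$. The curves in $\calF_g$ with $C(\Q) = C(\Q_2) \cap \overline{J(\Q)} = \{\infty\}$ have lower density at least $2^{-2g-4}$.
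\end{theorem}

\begin{proof}
By Lemma~\ref{L:example} and Proposition~\ref{P:density} with $W=W_0$, the lower density of $\calF_g^{\good}$ is at least $2^{-2g-3}(1-2^{2-g}) \ge 2^{-2g-4}$. Apply Proposition~\ref{P:criterion}.
\end{proof}

\subsection{Density tending to 1}

\begin{theorem}
\label{T:main}
Let $g \ge 2$. The curves in $\calF_g$ with $C(\Q) = C(\Q_2) \cap \overline{J(\Q)} = \{\infty\}$ have lower density at least $1-(4g+6)2^{-g}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:rare}, we may take $W = \calF_g(\Z_2) \setminus E$ in Proposition~\ref{P:density}, and $W$ has measure at least $1-2^{1-2g}$. By Propositions \ref{P:integral} and~\ref{P:disk}, the lower density of $\calF_g^{\good}$ is at least
\[
	1 - 2^{1-2g} - \Bigl(\frac83 + 2g\Bigr)2^{1-g}
	= 1 - \Bigl(4g + \frac{16}{3} + 2^{1-g}\Bigr)2^{-g}
	\ge 1-(4g+6)2^{-g}.
\]
Apply Proposition~\ref{P:criterion}.
\end{proof}

\begin{remark}
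This bound is positive for $g \ge 5$. So for positivity alone, Lemma~\ref{L:example} is needed only when $g$ is $3$ or $4$.
\end{remark}

\begin{remark}
\label{R:normalization}
Both theorems also hold for the family of \cite{BG13}, in which $a_1=0$ and no prime $p$ satisfies $p^{2i} \mid a_i$ for all $i$. Indeed, since $2g+1$ is odd, $(c,f) \mapsto f(x+c)$ is a measure-preserving bijection from $\Z_2 \times \{f \in \calF_g(\Z_2) : a_1=0\}$ to $\calF_g(\Z_2)$. Translation preserves $E$, $\#A$ and $\#I$, so our local estimates are unchanged on the slice $a_1=0$; for Theorem~\ref{T:positive}, replace $W_0$ by the union of its translates. The polynomials excluded by the condition at $p=2$ are congruent to $x^{2g+1}$ modulo $4$, so they lie in neither of the sets $W$ that we used.
\end{remark}

\subsection{Effectivity}

\begin{theorem}
\label{T:algorithm}
Membership in $\calF_g^{\good}$ is decidable, uniformly in $g \ge 2$ and $f \in \calF_g$.
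\end{theorem}

\begin{proof}
The algorithm of \cite{Sto01} computes $\Sel_2 J$, divisors representing a basis of $G$, and the maps $\delta$ and $\res$. It remains to compute $A$ and $B$.

Since $\disc f$ lies in the ideal $(f,f')$ of $\Z[x]$, every integral point has depth at most $e = v(\disc f)$. By Lemma~\ref{L:depth}, its class depends only on its $x$-coordinate modulo $2^{e+3}$. Use Hensel's lemma to find one integral point for each residue class that has one, and apply $\delta$. This gives $A$.

The logarithm of a given divisor class can be computed to any precision \cite[Section~8.3]{MP12}. By Lemma~\ref{L:lattice}, the logarithms modulo $4\Z_2^g$ of the chosen divisors determine $\Lambda$ and $\lambda$. Choose $m \ge 0$ with $2^m\Lambda \subseteq \Z_2^g$. For $z \in 2\Z_2$ we have
\[
	\Phi(z^2) \notin 2\Z_2^g \supseteq 2^{m+1}\Lambda \supseteq 2^{m+2}\Z_2^g.
\]
So $\rho(\Phi(z^2))$ is determined by $\Phi(z^2)$ modulo $2^{m+2}\Z_2^g$. This involves finitely many terms of $\Phi$ and depends only on $z$ modulo $2^{m+2}$. Hence we can compute $I$ and $B$.
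\end{proof}

The proofs of Theorems \ref{T:positive} and~\ref{T:main} bound the lower density of $\calF_g^{\good}$ itself, so we obtain the following.

\begin{corollary}
\label{C:effective}
There is an algorithm that proves $C(\Q)=\{\infty\}$ for all curves in a computable subset of $\calF_g$ whose lower density satisfies the bounds of Theorems \ref{T:positive} and~\ref{T:main}.
\end{corollary}

\begin{thebibliography}{McC94}

\bibitem[BG13]{BG13}
M.~Bhargava and B.~H. Gross, \emph{The average size of the $2$-Selmer group of Jacobians of hyperelliptic curves having a rational Weierstrass point}, Automorphic representations and $L$-functions, Tata Inst. Fundam. Res. Stud. Math., vol.~22, 2013, pp.~23--91; arXiv:1208.1007.

\bibitem[BLR90]{BLR90}
S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Fal83]{Fal83}
G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

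\bibitem[LS24]{LS24}
J.~Laga and A.~A. Swaminathan, \emph{A positive proportion of monic odd-degree hyperelliptic curves of genus $g \ge 4$ have no unexpected quadratic points}, arXiv:2405.09421.

\bibitem[McC94]{McC94}
W.~G. McCallum, \emph{On the method of Coleman and Chabauty}, Math. Ann. \textbf{299} (1994), 565--596.

\bibitem[MP12]{MP12}
W.~McCallum and B.~Poonen, \emph{The method of Chabauty and Coleman}, Explicit methods in number theory, Panor. Synth\`eses, vol.~36, Soc. Math. France, 2012, pp.~99--117.

\bibitem[PS14]{PS14}
B.~Poonen and M.~Stoll, \emph{Most odd degree hyperelliptic curves have only one rational point}, Ann. of Math. (2) \textbf{180} (2014), 1137--1166.

\bibitem[RT18]{RT18}
B.~Romano and J.~A. Thorne, \emph{$E_8$ and the average size of the $3$-Selmer group of the Jacobian of a pointed genus-$2$ curve}, arXiv:1804.07702.

\bibitem[Sch95]{Sch95}
E.~F. Schaefer, \emph{$2$-descent on the Jacobians of hyperelliptic curves}, J. Number Theory \textbf{51} (1995), 219--232.

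\bibitem[SW18]{SW18}
A.~Shankar and X.~Wang, \emph{Rational points on hyperelliptic curves having a marked non-Weierstrass point}, Compos. Math. \textbf{154} (2018), 188--222.

\bibitem[Sto01]{Sto01}
M.~Stoll, \emph{Implementing $2$-descent for Jacobians of hyperelliptic curves}, Acta Arith. \textbf{98} (2001), 245--277.

\bibitem[Sto17]{Sto17}
M.~Stoll, \emph{Chabauty without the Mordell--Weil group}, Algorithmic and experimental methods in algebra, geometry, and number theory, Springer, 2017, pp.~623--663.

\bibitem[Sto19a]{Sto19a}
M.~Stoll, \emph{Uniform bounds for the number of rational points on hyperelliptic curves of small Mordell--Weil rank}, J. Eur. Math. Soc. \textbf{21} (2019), 923--956; arXiv:1307.1773.

\bibitem[Sto19b]{Sto19b}
M.~Stoll, \emph{An application of ``Selmer group Chabauty'' to arithmetic dynamics}, arXiv:1912.05893.

\bibitem[Was97]{Was97}
L.~C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

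\bibitem[Zar18]{Zar18}
Yu.~G. Zarhin, \emph{Division by $2$ on odd degree hyperelliptic curves and their jacobians}, arXiv:1809.03061.

\end{thebibliography}

\end{document}
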